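\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Herm}{\mathcal H}
\newcommand{\HH}{\mathsf H}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Extreme Betti Numbers of Sections of Flag Manifolds]
{Computing the Extreme Betti Numbers of Sections of Flag Manifolds and Orthogonal Groups in Polynomial Time}
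\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of homogeneous quadratic inequalities is a system of linear inequalities on the manifold of rank one projections. We replace this manifold by any manifold of real symmetric or Hermitian matrices with prescribed eigenvalues, or of square matrices with prescribed singular values. This includes Grassmannians of arbitrary rank, flag manifolds, and the orthogonal and unitary groups. For fixed $\ell$, we compute the top $\ell$ cohomology groups of a subset defined by any number of linear inequalities. We also compute the lowest $\ell$ homology groups of a subset defined by a closed semi-algebraic condition on a fixed number of linear forms. The running time is polynomial in the input size and in $\log(1/\eps)$, where $\eps$ is an amount by which the constraints can be relaxed without changing the homotopy type. For inequalities, this is polynomial time for all but an exponentially small fraction of right hand sides. In contrast, the middle Betti number is $\#$P-hard to compute, already for one inequality and $\eps=1/4$.
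\end{abstract}
\maketitle

\section{Introduction}
The Betti numbers of a semi-algebraic set can be exponential in the number of variables, and even testing emptiness is NP-hard. Algorithms for general sets, such as those of \cite{BK,BCL}, accordingly take at least exponential time. Few classes are known whose topology can be computed in time polynomial in the dimension.

The central example is given by quadratic polynomials. Barvinok \cite{Bar} decided the feasibility of a fixed number of homogeneous quadratic equations in polynomial time (see also \cite{GP,Bie}). Basu \cite{Basu}, using the Lagrange multiplier construction of Agrachev \cite{Agr}, computed in polynomial time a fixed number of the top Betti numbers of a set defined by arbitrarily many quadratic inequalities. When the number of inequalities is fixed, his algorithm finds all the Betti numbers. This was extended to partly quadratic systems in \cite{BPaR}. These algorithms reduce to systems of boundedly many quadrics, for which the sum of the Betti numbers and the relevant algebraic degrees are polynomially bounded.

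We show that neither bound is needed. Write a quadratic form as $x^TAx=\tr(Axx^T)$, a linear function of a matrix with eigenvalues $(1,0,\dots,0)$. We allow arbitrary eigenvalues.

Let $\F$ be $\R$ or $\C$, and let $\Herm_k$ be the space of Hermitian $k\times k$ matrices over $\F$. For matrices $P,Q$ put $\ip PQ=\operatorname{Re}\tr(P^*Q)$. We consider two types of subspaces $V\subset\Herm_k$:
\begin{enumerate}
\item[(I)] $V=\Herm_k$;
\item[(II)] $k=2n$ and $V=\left\{\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right) \mid Y\in\F^{n\times n}\right\}$.
\end{enumerate}
Given integers $\mu_1\ge\dots\ge\mu_k$, with $\mu_{k+1-a}=-\mu_a$ in type II, let
\[
M=\{X\in V\mid X\text{ has eigenvalues }\mu_1,\dots,\mu_k\},\qquad N=\dim M .
\]
Type I gives all Grassmannians and flag manifolds of $\F^k$. Type II gives the matrices $Y$ with prescribed singular values, and in particular $\mathrm O(n)$ and $\mathrm U(n)$.

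Let $A_1,\dots,A_s\in V$ have entries in $\Q(\sqrt{-1})$, and let
\[
\pi:M\to\R^s,\qquad \pi(X)=(\ip{A_1}X,\dots,\ip{A_s}X).
\]
For a non-empty closed semi-algebraic set $T\subset\R^s$ and $a\ge0$ put
\[
S=\pi^{-1}(T),\qquad S_a=\{X\in M\mid \dist(\pi(X),T)\le a\},
\]
with distance taken in the maximum norm. The main case is $T=\{y\mid y\le c\}$. Then $S$ is defined by
\begin{equation}\label{eq:ineq}
\ip{A_1}X\le c_1,\ \dots,\ \ip{A_s}X\le c_s,
\end{equation}
and $S_a$ is obtained by adding $a$ to each $c_j$.

\begin{definition}
A number $\eps>0$ is \emph{admissible} if $S\hookrightarrow S_a$ is a homotopy equivalence for all $0\le a\le\eps$.
\end{definition}

Every sufficiently small $\eps$ is admissible. Coefficients are taken in a fixed ring, either $\Z$ or $\Z/p$. We write $\mathcal O$ for the orientation sheaf of $M$ over this ring. It is constant if $M$ is orientable or the ring is $\Z/2$. Running times count bit operations. Polynomials are written densely, and the input size includes the bit length of the rational number $\eps$.

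\begin{theorem}[Main Result]\label{the:main}
Fix $\ell\ge0$.
\begin{enumerate}
\item There is a polynomial time algorithm which, given $M$, a system \eqref{eq:ineq} with $c\in\Q^s$, and an admissible $\eps$, computes $H^{N}(S;\mathcal O),\dots,H^{N-\ell}(S;\mathcal O)$. The number $s$ is part of the input.
\item Fix $s$ as well. There is a polynomial time algorithm which, given $M$, $\pi$, a quantifier-free formula for $T$ over $\Z$, and an admissible $\eps$, computes $H_0(S),\dots,H_\ell(S)$.
\end{enumerate}
\end{theorem}

An admissible $\eps$ with polynomially many bits is almost always available, whatever the matrices are.

\begin{theorem}\label{the:random}
There is a polynomial $\beta(k,s)$ with the following property. Let $M$, $\pi$, $c^0\in\Q^s$, a rational $\varrho>0$ and an integer $t\ge1$ be given. Put $L=t+\beta(k,s)$ and $\eps=2^{-L}\varrho$. Let $c=c^0+\eps v$, with $v$ uniform in $\{0,\dots,2^L-1\}^s$. Then $\eps$ is admissible for \eqref{eq:ineq} with probability at least $1-2^{-t}$.
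\end{theorem}

The restriction to extreme degrees cannot be removed unless $\mathrm{FP}=\#\mathrm P$.

\begin{theorem}\label{the:hard}
Let $M$ be the Grassmannian of $n$-planes in $\C^{2n}$, and let $S$ be defined by one linear inequality. Computing $b_{N/2}(S)$ is $\#$P-hard, even if $\eps=1/4$ is promised to be admissible.
\end{theorem}

Among the open problems in \cite{Survey}, Basu asks whether the middle Betti numbers are harder to compute than the lowest and highest ones. Theorems \ref{the:main} and \ref{the:hard} exhibit this separation on a single natural class of sets. The intersections of a fixed number of quadrics show no such separation.

For Grassmannians of fixed rank one can pass to orthonormal frames, which are defined by boundedly many quadrics. For rank $r$ close to $k/2$ this fails, and the difficulty is intrinsic. The total mod $2$ Betti number of $M$ is $\binom kr$. The minimum of a linear function is a sum of $r$ eigenvalues, and in general it has algebraic degree $\binom kr$.

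Earlier algorithmic work on these sets concerns optimization. Tantipongpipat et al.\ \cite{TSSMV} treat two linear forms on a Grassmannian, and a fixed number of forms when the rank is fixed. Ramachandran, Shu and Wang \cite{RSW} prove that hyperplane sections of $\mathrm{SO}(n)$, $n\ge3$, are connected, and use this to optimize under one constraint. With arbitrarily many constraints the optimization problem is NP-hard \cite{LLT}. We know of no earlier polynomial time algorithm for the homology of these sets when the rank is unbounded.

\begin{remark}
Theorem \ref{the:main} has two limitations. First, unlike the algorithm of \cite{Basu}, ours depends on the conditioning of the input. A dependence of this kind also appears in \cite{BCL}, and here it is only logarithmic. Removing it would put a sum of square roots problem in P (Proposition \ref{prop:sqrt}). Second, the degree of our polynomial time bound is $2^{O(\ell^2)}$ in (1) and $2^{O((s+\ell)^2)}$ in (2). We claim nothing about general semi-algebraic sets.
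\end{remark}

\section{Brief Outline}
As in \cite{Agr,AL,Basu}, Lagrange multipliers replace $S$ by a family of sets $\{X\in M\mid\ip{A(\theta)}X\le c(\theta)\}$, where $\theta$ ranges over a space of bounded dimension. For quadrics each member of the family is homotopy equivalent to a sphere or a projective space. For us it can have exponentially many cells. Three steps overcome this.

First, we find a substitute for a low-dimensional skeleton that is closed in families, including where eigenvalues of $A(\theta)$ collide. It consists of the matrices which attain equality in all but boundedly many of the Ky Fan inequalities associated to $A(\theta)$ (Section \ref{sec:top}).

Second, after a small perturbation of the family this subset has bounded dimension. Its natural description still has exponential degree, since it involves all eigenvectors of $A(\theta)$ at once. We subtract a matrix that depends continuously on $\theta$ alone. This is a homeomorphism, and each point of its image involves only boundedly many eigenvectors.

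Third, one quantity of exponential degree remains, namely the minimum of $\ip{A(\theta)}X$ over $M$. We replace it by a rational function of $\theta$ whose degree is polynomial in the input size. The last two steps are carried out in Section \ref{sec:model}.

Sections \ref{sec:prelim} and \ref{sec:alg} collect preliminaries. The algorithm for families is in Section \ref{sec:family}. Theorems \ref{the:main} and \ref{the:random} are proved in Section \ref{sec:general}, and Theorem \ref{the:hard} in Section \ref{sec:hard}.

\section{Topological Preliminaries}\label{sec:prelim}
We use three standard facts \cite{BPR,Bredon}. All sets and maps in them are semi-algebraic, and all maps are continuous.
\begin{enumerate}
\item[(T1)] Let $\psi$ be a function on a compact set and $b\in\R$. For all small $\eta>0$, the inclusions $\{\psi\le b\}\subset\{\psi\le b+\eta\}$ and $\{\psi\ge b\}\subset\{\psi>b-\eta\}$ are homotopy equivalences.
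\item[(T2)] (Vietoris--Begle.) Suppose that the fibres of a surjection of compact sets have no reduced integral homology in degrees at most $\ell$. Then the map induces isomorphisms on $H_i$ for $i\le\ell$.
\item[(T3)] For compact $S\subset M$ there are isomorphisms $H^{N-i}(S;\mathcal O)\cong H_i(M,M\setminus S)$, natural in $S$.
\end{enumerate}
We write $H_c^*$ for cohomology with compact supports. It vanishes on $W\times[0,\infty)$ for every locally compact space $W$.

\begin{lemma}\label{lem:fibre}
Let $E_0\subset E$ and $B$ be compact semi-algebraic sets, and let $p:E\to B$ be continuous and semi-algebraic. Suppose that $H^i_c(p^{-1}(b)\setminus E_0)=0$ for all $b\in B$, all $i\le q$ and all coefficient fields. Then $H_i(E,E_0)=0$ for $i\le q$.
\end{lemma}
\begin{proof}
Apply the Leray spectral sequence with compact supports to $E\setminus E_0\to B$. It gives $H^i(E,E_0)=H^i_c(E\setminus E_0)=0$ for $i\le q$ over every field. The integral homology of the pair is finitely generated, so the universal coefficient theorem gives the claim.
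\end{proof}

Let $h$ be a Morse--Bott function on a closed Riemannian manifold (see \cite{AB}). For a connected critical manifold $C$, let $W(C)$ be its unstable manifold for the negative gradient flow. These sets partition the manifold. Each $W(C)$ is a bundle over $C$ with fibre a Euclidean space whose dimension is the index of $C$. The closure of $W(C)$ meets another $W(C')$ only if $h(C')<h(C)$.

\begin{lemma}\label{lem:morse}
Let $Y$ be a closed union of unstable manifolds which contains all those of index at most $q$. Then $H_c^i(\{h\le c\}\setminus Y)=0$ for all $c\in\R$ and $i\le q$.
\end{lemma}
\begin{proof}
Order the critical manifolds by their values. This filters $\{h\le c\}\setminus Y$ by closed subsets with successive differences $W(C)\cap\{h\le c\}$, where $C$ has index greater than $q$. It suffices to treat these differences. If $h(C)\le c$, the difference is $W(C)$, and the Thom isomorphism shows that its $H^i_c$ vanishes below the index. If $h(C)>c$, the flow identifies it with $(W(C)\cap h^{-1}(c))\times[0,\infty)$.
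\end{proof}

\section{Algorithmic Preliminaries}\label{sec:alg}
We call a quantity \emph{bounded} if it is bounded in terms of the fixed parameters. With a bounded number of variables, the following take polynomial time \cite{BPR}: quantifier elimination, listing realizable sign conditions, linear algebra over fields of rational functions, and triangulating a compact set compatibly with given subsets. The image of a map on simplicial homology induced by an inclusion of pairs is also computable in polynomial time \cite{KB}. We record two consequences, again for boundedly many variables.
\begin{enumerate}
\item[(A1)] Let $A(x)$ be a Hermitian matrix polynomial. A quantifier-free formula for the graph of its $j$-th eigenvalue can be found in polynomial time. Indeed, all roots of the characteristic polynomial are real. By Descartes' rule, the signs of its derivatives at $t$ therefore determine the position of $t$ among the eigenvalues.
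\item[(A2)] Given a semi-algebraic set with empty interior and a rational box, we can find a rational point of the box outside the set in polynomial time. The set lies in the zeros of the product of the non-zero polynomials in its formula. It suffices to search a grid with more points per side than the degree of this product.
\end{enumerate}

Our sets will have bounded dimension but lie in spaces of large dimension.

\begin{definition}
An \emph{$m$-presentation} of $Z\subset\R^d$ is a finite list of pairs $(D_\alpha,\kappa_\alpha)$ with $Z=\bigcup_\alpha\kappa_\alpha(D_\alpha)$. Here $D_\alpha\subset\R^m$ is given by a quantifier-free formula and $\kappa_\alpha:\R^m\to\R^d$ is a polynomial map, both over $\Q$.
\end{definition}

\begin{lemma}\label{lem:tri}
Fix $m$. Given $m$-presentations of a compact set $Z\subset\R^d$ and of boundedly many closed subsets, we can compute in polynomial time a simplicial complex homeomorphic to $Z$, with subcomplexes corresponding to the subsets.
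\end{lemma}
\begin{proof}
For $w\in\R^{2m+1}$ define $p_w:\R^d\to\R^{2m+1}$ by $p_w(z)_j=\sum_{a=1}^dz_aw_j^a$. For $z\ne z'$, only finitely many $w$ satisfy $p_w(z)=p_w(z')$. Hence the set of $w$ for which $p_w$ is not injective on $Z$ has dimension at most $2m$. Compute this set by quantifier elimination, treating each pair of pieces separately, and choose $w$ outside it by (A2). Since $Z$ is compact, $p_w$ embeds it in $\R^{2m+1}$. Compute the images of the given sets and triangulate.
\end{proof}

\section{Topology of Sublevel Sets of Linear Functions}\label{sec:top}
In type I, let $G$ be the unitary group of $\F^k$. In type II put $\Sigma=\diag(I_n,-I_n)$, so that $V=\{X\in\Herm_k\mid\Sigma X\Sigma=-X\}$, and let $G$ consist of the unitary matrices commuting with $\Sigma$. By the spectral theorem or the singular value decomposition, $M$ is one orbit of $G$ under conjugation. The Lie algebra $\g$ of $G$ satisfies $[\g,V]\subset V$ and $[V,V]\subset\g$.

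Let $A\in V$ have eigenvalues $\lambda_1\le\dots\le\lambda_k$. For $1\le j<k$, the \emph{gap} $j$ has length $g_j=\lambda_{j+1}-\lambda_j$. It is \emph{open} if $g_j>0$ and \emph{closed} otherwise. For an open gap, let $Q_j$ be the orthogonal projection onto the sum of the eigenspaces of $\lambda_1,\dots,\lambda_j$. Ky Fan's inequality \cite{Fan} states that for $X\in M$,
\begin{equation}\label{eq:fan}
\ip{Q_j}X\le\mu_1+\dots+\mu_j .
\end{equation}
Equality holds if and only if $X$ commutes with $Q_j$ and has eigenvalues $\mu_1,\dots,\mu_j$ on its range.

\begin{definition}
An open gap is \emph{excited} at $X$ if \eqref{eq:fan} is strict. We write $Y_r(A)$ for the set of $X\in M$ at which at most $r$ gaps are excited.
\end{definition}

Being open and excited is an open condition on $(A,X)$. Hence $\{(A,X)\mid X\in Y_r(A)\}$ is a closed semi-algebraic subset of $V\times M$.

Put $h(X)=\ip AX$. The Morse theory of $h$ is classical \cite{BS,DKV}, and its gradient flow is the double bracket flow of \cite{Brockett}. We include the computations that we need.

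\begin{lemma}\label{lem:index}
The function $h$ is Morse--Bott on $M$, and its critical points are the $X$ commuting with $A$. At a critical point of index $i$, at most $3i+1$ gaps are excited.
\end{lemma}
\begin{proof}
Tangent vectors at $X$ have the form $[\xi,X]$ with $\xi\in\g$. For every Hermitian $P$,
\begin{equation}\label{eq:der}
\ip P{[\xi,X]}=\ip\xi{[P,X]} .
\end{equation}
Since $[A,X]\in\g$, the point $X$ is critical exactly when $[A,X]=0$.

At such a point choose a common orthonormal eigenbasis, with $Au_a=\lambda_au_a$ and $Xu_a=x_au_a$. The Hessian, pulled back to $\g$, is
\begin{equation}\label{eq:hess}
\ip A{[\xi,[\xi,X]]}=-\sum_{a,b}(\lambda_a-\lambda_b)(x_a-x_b)|\xi_{ab}|^2 .
\end{equation}
Its kernel is that of the symmetric operator $\operatorname{ad}_A\operatorname{ad}_X$ on $\g$. The square of this operator is the product of the commuting symmetric operators $\operatorname{ad}_A^2$ and $\operatorname{ad}_X^2$. So the kernel is $\g_A+\g_X$, the sum of the two centralizers. The null space of the Hessian is therefore the tangent space to the orbit of $X$ under the stabilizer of $A$. This orbit consists of critical points, so $h$ is Morse--Bott.

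Call $\{a,b\}$ an \emph{inversion} if $(\lambda_a-\lambda_b)(x_a-x_b)>0$. In type I, each inversion gives a negative direction $\xi^{ab}=u_au_b^*-u_bu_a^*$. These directions are orthogonal for \eqref{eq:hess}, so there are at most $i$ inversions.

In type II, $\Sigma$ exchanges the joint eigenspaces of $(\lambda,x)$ and $(-\lambda,-x)$. It has trace zero, hence also trace zero on the joint kernel. We can therefore choose the basis with $\Sigma u_a=u_{\bar a}$, for a fixed point free involution $a\mapsto\bar a$. Inversions $\{a,b\}$ with $b\ne\bar a$ come in couples $\{a,b\},\{\bar a,\bar b\}$. Each couple gives a negative direction $\xi^{ab}+\xi^{\bar a\bar b}\in\g$, so there are at most $2i$ such inversions.

Let $w$ be the number of inversions $\{a,\bar a\}$, and represent each by its index with $\lambda_a,x_a>0$. If $a\ne b$ are two such indices, then $\{a,\bar b\}$ is an inversion. Hence $w(w-1)\le2i$, and $w\le i+1$. In both types there are thus at most $3i+1$ inversions.

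Finally, order the basis so that $\lambda_a$ is non-decreasing, and $x_a$ is non-increasing among equal $\lambda_a$. The inversions are then the pairs $a<b$ with $x_a<x_b$. So $(x_a)$ can be sorted into $(\mu_a)$ by at most $3i+1$ adjacent transpositions. Each transposition changes only one partial sum, and $\ip{Q_j}X=x_1+\dots+x_j$ for every open gap $j$.
\end{proof}

Give $T_XM=\g/\g_X$ the quotient metric. By \eqref{eq:der}, the negative gradient flow of $h$ is $\dot X=-[[A,X],X]$.

\begin{lemma}\label{lem:flow}
The set of excited gaps is constant on each unstable manifold.
\end{lemma}
\begin{proof}
Let $j$ be open. In an eigenbasis of $A$ we have $Q_j=\diag(q_a)$ with $q_a$ non-increasing. By \eqref{eq:der}, along the flow
\[
\frac d{dt}\ip{Q_j}X=-\ip{[A,X]}{[Q_j,X]}=-\sum_{a,b}(\lambda_a-\lambda_b)(q_a-q_b)|X_{ab}|^2\ge0 .
\]
Let $X_-$ be the limit of the trajectory of $X$ as $t\to-\infty$. Equality in \eqref{eq:fan} at $X_-$ thus implies equality at $X$.

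Conversely, suppose that equality holds at $X$. Then $X$ commutes with $Q_j$. The matrices commuting with $Q_j$ form a subspace invariant under the flow, and on it the derivative above is zero. So equality holds at $X_-$.

At a critical point, $\ip{Q_j}X$ is a sum of $j$ of the $\mu_a$. It is therefore constant on each connected critical manifold.
\end{proof}

Now let $\Theta'\subset\Theta$ be compact semi-algebraic sets. Let $A:\Theta\to V$ and $c:\Theta\to\R$ be continuous and semi-algebraic. Put
\begin{align*}
E&=\{(\theta,X)\in\Theta\times M\mid\ip{A(\theta)}X\le c(\theta)\},\\
E^{[r]}&=\{(\theta,X)\in E\mid X\in Y_r(A(\theta))\}.
\end{align*}
Both sets are compact. A prime will always denote the part of a set lying over $\Theta'$.

\begin{proposition}\label{prop:skeleton}
For $r=3\ell+4$ and $i\le\ell$, inclusion induces an isomorphism $H_i(E^{[r]},(E^{[r]})')\cong H_i(E,E')$.
\end{proposition}
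\begin{proof}
By Lemmas \ref{lem:index} and \ref{lem:flow}, each $Y_r(A(\theta))$ is a closed union of unstable manifolds containing all those of index at most $\ell+1$. Lemmas \ref{lem:morse} and \ref{lem:fibre} give $H_i(E,E^{[r]})=0$ for $i\le\ell+1$. So $H_i(E^{[r]})\cong H_i(E)$ for $i\le\ell$. The same holds over $\Theta'$, and the five lemma finishes the proof.
\end{proof}

\section{A Model of Polynomial Size}\label{sec:model}
In this section $m$ and $r$ are fixed. We are given $m$-presentations of compact sets $\Theta'\subset\Theta\subset\R^d$, and affine maps $A:\R^d\to V$ and $c:\R^d\to\R$ with rational coefficients.

\subsection{Opening most of the gaps}
\begin{lemma}\label{lem:perturb}
Given a rational $\delta>0$, we can compute in polynomial time a matrix $B\in V$ and a rational $\gamma>0$ with the following properties. For all $X\in M$ we have $|\ip BX|\le\delta$. For all $\theta\in\Theta$, at most $2m$ gaps of $A(\theta)+B$ are shorter than $\gamma$.
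\end{lemma}
\begin{proof}
Let $b=4^{m+1}(m+1)!$. For $u\in\C^{m+1}$ put $v_a(u)=\sum_{i=1}^{m+1}u_ib^{ia}$. In type I let $B(u)=\diag(v_1,\dots,v_k)$. In type II let $B(u)$ have both off-diagonal blocks equal to $\diag(v_1,\dots,v_n)$ and both diagonal blocks zero, so that its eigenvalues are $\pm v_a$. For real $u$ we have $B(u)\in V$.

Call $a$ \emph{repeated} if $v_a=0$, or if $v_a=\pm v_{a'}$ for some $a'<a$. We claim that for $u\ne0$ at most $m$ indices are repeated. Suppose that $a_1<\dots<a_{m+1}$ are repeated. Then $u$ lies in the kernel of a real square matrix whose $(e,i)$ entry is between $\frac12b^{ia_e}$ and $2b^{ia_e}$. Put $z=\sum_iia_i$. The diagonal term of the determinant is at least $2^{-m-1}b^z$. By the rearrangement inequality, every other term has absolute value at most $2^{m+1}b^{z-1}$. The determinant is therefore non-zero, which proves the claim.

Let $\mathcal R$ be the set of complex $k\times k$ matrices with fewer than $k-2m$ distinct eigenvalues. It is Zariski closed and invariant under non-zero scalars. By the claim, $B(u)\notin\mathcal R$ for $u\ne0$. Fix $\theta$ and consider the variety $\{u\in\C^{m+1}\mid A(\theta)+B(u)\in\mathcal R\}$. If it were unbounded, dividing by $|u|$ and passing to a limit would give a unit vector $u$ with $B(u)\in\mathcal R$. So it is bounded, hence finite.

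Consequently the set of $u\in\R^{m+1}$ such that $A(\theta)+B(u)\in\mathcal R$ for some $\theta\in\Theta$ has dimension at most $m$. We compute it by (A1) and quantifier elimination. By (A2) we find a rational $u$ outside it, small enough that $B=B(u)$ has the first property.

Now every $A(\theta)+B$ has at most $2m$ closed gaps. If $k-1\le2m$, take $\gamma=1$. Otherwise the $(2m+1)$-st smallest gap length is continuous and positive on $\Theta$. Quantifier elimination gives, in polynomial time, a non-zero univariate polynomial vanishing at its minimum. Cauchy's bound for non-zero roots provides $\gamma$.
\end{proof}

\subsection{Approximating the minimum}
Put $h_{\min}(A)=\sum_a\mu_a\lambda_a(A)$. The next lemma uses a dyadic form of Newman's rational approximation \cite{Newman}, as in \cite{BRS}.

\begin{lemma}\label{lem:approx}
Given rationals $R,\delta>0$, there is a rational function $\tilde h$ without poles on $\Herm_k$ such that $|\tilde h(A)-h_{\min}(A)|\le\delta$ whenever the eigenvalues of $A$ lie in $[-R,R]$. For a Hermitian matrix polynomial $A(x)$ in boundedly many variables, the rational function $\tilde h(A(x))$ can be computed in polynomial time.
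\end{lemma}
\begin{proof}
Put $\delta_0=\delta/(2+2\sum_a|\mu_a|)$. It suffices to approximate each $\lambda_j$ within $2\delta_0$. Take the least positive integers $e,\nu$ with $2^e\delta_0\ge2R$ and $2^{k+1}k^2R\,9^{-\nu}\le\delta_0$. Define
\[
p(t)=\prod_{i=0}^e(2^i\delta_0-t)^{2\nu},\qquad\sigma(t)=\frac{p(-t)}{p(t)+p(-t)} .
\]
The denominator is positive on $\R$, and $\sigma(t)+\sigma(-t)=1$. For $t\ge0$, each ratio $|2^i\delta_0-t|/(2^i\delta_0+t)$ is at most $1$. For $\delta_0\le t\le2R$, one of them is at most $1/3$. Thus
\[
\sigma(t)\ge\tfrac12\quad(t\ge0),\qquad0\le\sigma(-t)\le9^{-\nu}\quad(\delta_0\le t\le2R).
\]

Fix $a$. For each $b\ne a$, toss an independent coin that succeeds with probability $\sigma(\lambda_a-\lambda_b)$. Let $w_{ja}$ be the probability of exactly $j-1$ successes, and put
\[
\tilde\lambda_j=\sum_aw_{ja}\lambda_a\Big/\sum_aw_{ja} .
\]
For $a=j$, the outcome in which exactly the coins $b<j$ succeed shows that $w_{jj}\ge2^{-k}$. This holds for every $A\in\Herm_k$.

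Now let the eigenvalues lie in $[-R,R]$. If $\lambda_a\ge\lambda_j+\delta_0$, then exactly $j-1$ successes require a failure among the coins $1,\dots,j$. If $\lambda_a\le\lambda_j-\delta_0$, they require a success among the coins $j,\dots,k$. In both cases $w_{ja}\le k9^{-\nu}$. Therefore
\[
|\tilde\lambda_j-\lambda_j|\le\delta_0+2R\,k^2\,9^{-\nu}2^k\le2\delta_0 .
\]

To compute $\tilde\lambda_j$, form the rational function
\[
\Pi(t,y)=\frac{\det\bigl(p(tI-A)+y\,p(A-tI)\bigr)}{\det\bigl(p(tI-A)+p(A-tI)\bigr)}
=\prod_b\bigl(\sigma(\lambda_b-t)+y\,\sigma(t-\lambda_b)\bigr).
\]
Substituting the matrix $A$ for the variable $t$, we get for $i=0,1$
\[
\sum_jy^{j-1}\sum_aw_{ja}\lambda_a^i=\frac2{1+y}\tr\bigl(A^i\,\Pi(A,y)\bigr).
\]
So $\tilde\lambda_j$ is a rational function of the entries of $A$, with a denominator that does not vanish on $\Herm_k$. The degree and bit size of $p$ are polynomial in the input size. For $A=A(x)$ these formulas are linear algebra with rational functions in boundedly many variables, and they take polynomial time. Set $\tilde h=\sum_j\mu_j\tilde\lambda_j$.
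\end{proof}

\subsection{Removing most of the eigenvectors}
Let $\eps>0$ be rational. Apply Lemma \ref{lem:perturb} with $\delta=\eps/4$, and put $\tilde A=A+B$. By quantifier elimination, find a rational bound $R$ for the absolute values of the eigenvalues of $\tilde A$ on $\Theta$. Apply Lemma \ref{lem:approx} with $\delta=\eps/4$. On $\Theta\times M$ define
\begin{align*}
f(\theta,X)&=\ip{A(\theta)}X-c(\theta),\\
\tilde f(\theta,X)&=\ip{\tilde A(\theta)}X-h_{\min}(\tilde A(\theta))+\tilde h(\tilde A(\theta))-c(\theta).
\end{align*}
Then
\begin{equation}\label{eq:close}
|f-\tilde f|\le\eps/2 .
\end{equation}
For rational $t$, the set $\tilde E_t=\{\tilde f\le t\}$ is of the kind considered in Proposition \ref{prop:skeleton}, for the family $\tilde A$ and a continuous semi-algebraic right hand side. In the rest of this section, eigenvalues and gaps are those of $\tilde A(\theta)$.

Put $g_0=g_k=\infty$ and $\chi_a=\min(1,g_{a-1}/\gamma,g_a/\gamma)$. If $\chi_a>0$, then $\lambda_a$ is simple, and we let $P_a$ be the projection onto its eigenline. Define
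\[
F(\theta)=\sum_{a:\ \chi_a>0}\chi_a\mu_aP_a,\qquad\Phi(\theta,X)=(\theta,X-F(\theta)).
\]
Each $P_a$ is bounded, and is continuous where $\chi_a>0$. So $F$ is continuous, and $\Phi$ is a homeomorphism of $\Theta\times\Herm_k$. In type II we have $\Sigma P_a\Sigma=P_{k+1-a}$, $\chi_{k+1-a}=\chi_a$ and $\mu_{k+1-a}=-\mu_a$. Hence $F(\theta)\in V$ in both types.

\begin{proposition}\label{prop:model}
For some $m'=O((m+r)^2)$, we can compute $m'$-presentations of $\Phi(\tilde E_t^{[r]})$ and of its part over $\Theta'$ in polynomial time.
\end{proposition}
\begin{proof}
We treat $\Theta$, as the proof for $\Theta'$ is identical. Take a piece $(D,\kappa)$ of its presentation and write $\theta=\kappa(x)$. Choose sets of gaps $J_0\subset J_1$ and $J_2$, with $|J_1|\le2m$ and $|J_2|\le r$. Consider the pairs $(\theta,X)$ with $x\in D$ and $X\in M$ such that
\begin{enumerate}
\item[(a)] $J_0$ is the set of closed gaps, and $J_1$ is the set of gaps shorter than $\gamma$;
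\item[(b)] no gap outside $J_2$ is excited at $X$;
\item[(c)] $\tilde f(\theta,X)\le t$.
\end{enumerate}
There are polynomially many such sets. By Lemma \ref{lem:perturb}, their union is $\tilde E_t^{[r]}$.

Cut $\{1,\dots,k\}$ into blocks at the gaps outside $J_0\cup J_2$. Let $I$ be the set of indices adjacent to a gap in $J_1\cup J_2$, so that $|I|\le4m+2r$. Every $a\notin I$ is a block by itself and has $\chi_a=1$.

Let $(u_a)$ be an orthonormal eigenbasis of $\tilde A(\theta)$. By the equality case of \eqref{eq:fan}, a Hermitian matrix $X$ lies in $M$ and satisfies (b) exactly when $X\in V$ and
\[
X=\sum_{a\notin I}\mu_aP_a+\sum_{a,b\in I}z_{ab}u_au_b^* .
\]
Here $z$ ranges over the block diagonal Hermitian $I\times I$ matrices whose eigenvalues on each block are the $\mu_a$ with $a$ in that block. For such $X$,
\begin{align}
X-F(\theta)&=\sum_{a,b\in I}z_{ab}u_au_b^*-\sum_{a\in I}\chi_a\mu_au_au_a^*,\label{eq:local}\\
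\tilde f(\theta,X)&=\sum_{a\in I}\lambda_a(z_{aa}-\mu_a)+\tilde h(\tilde A(\theta))-c(\theta).\label{eq:height}
\end{align}
No eigenvalue or eigenvector with index outside $I$ appears on the right. Also, $X\in V$ if and only if \eqref{eq:local} lies in $V$.

It remains to describe the $u_a$, $a\in I$, with boundedly many variables. The multiplicity $e$ of $\lambda_a$ is determined by $J_0$ and is at most $2m+1$. Write $\mathbf 1$ for the identity matrix. Since
\[
\adj(\lambda\mathbf 1-\tilde A)=\sum_b\ \prod_{b'\ne b}(\lambda-\lambda_{b'})\,u_bu_b^*,
\]
the $(e-1)$-st derivative of this matrix at $\lambda=\lambda_a$ is a non-zero multiple of the projection onto the eigenspace of $\lambda_a$. Thus the vectors of this eigenspace are exactly the linear combinations of $e$ of its columns. We enumerate the choices of columns for all $a\in I$. There are polynomially many choices.

For each choice, take as variables $x$, the $\lambda_a$ and $\chi_a$ for $a\in I$, the coefficients of these combinations, and the entries of $z$. This makes $O((m+r)^2)$ real variables. In them, $\theta$, the $u_a$ and \eqref{eq:local} are polynomials computable in polynomial time. Impose the following conditions:
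\begin{itemize}
\item $x\in D$, condition (a), and the definitions of $\lambda_a$ and $\chi_a$;
\item orthonormality of the $u_a$, and the conditions on $z$;
\item membership of \eqref{eq:local} in $V$, and the bound $t$ on \eqref{eq:height}.
\end{itemize}
These are polynomially many conditions, each involving boundedly many variables. By (A1), Lemma \ref{lem:approx} and quantifier elimination, each becomes quantifier-free in polynomial time. The resulting pieces form the required presentation.
\end{proof}

\section{The Algorithm for Families}\label{sec:family}
Keep the notation of Section \ref{sec:model}. Put
\[
E_a=\{(\theta,X)\in\Theta\times M\mid f(\theta,X)\le a\},\qquad\HH_i(a)=H_i(E_a,E_a').
\]
The numbers $m$ and $\ell$ are fixed.

\begin{algorithm}[Low degree homology of a family]\label{alg:family}
\leavevmode

\noindent\textsc{Input.} The manifold $M$, $m$-presentations of $\Theta'\subset\Theta$, the affine maps $A$ and $c$, and a rational $\eps>0$.

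\noindent\textsc{Output.} For each $i\le\ell$, a finitely generated group. It is isomorphic to $\HH_i(0)$ whenever the maps $\HH_i(0)\to\HH_i(\eps)\to\HH_i(2\eps)$ are isomorphisms.

\noindent\textsc{Procedure.}
\begin{enumerate}
\item[Step 1.] Compute $B$, $\gamma$ and $\tilde h$ as in Section \ref{sec:model}. Put $r=3\ell+4$.
\item[Step 2.] For $t=\eps/2$ and $t=3\eps/2$, compute presentations of $K_t=\Phi(\tilde E_t^{[r]})$ and $K_t'$ by Proposition \ref{prop:model}.
\item[Step 3.] Triangulate these four sets simultaneously by Lemma \ref{lem:tri}.
\item[Step 4.] Output the image of $H_i(K_{\eps/2},K'_{\eps/2})\to H_i(K_{3\eps/2},K'_{3\eps/2})$.
\end{enumerate}
\end{algorithm}

\noindent\textsc{Complexity Analysis.}
Each step takes polynomial time by the result quoted in it. All eliminations and triangulations use $O((m+\ell)^2)$ variables. So the degree of the time bound is $2^{O((m+\ell)^2)}$.\qed

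\medskip\noindent\textsc{Proof of Correctness.}
By \eqref{eq:close},
\[
E_0\subset\tilde E_{\eps/2}\subset E_\eps\subset\tilde E_{3\eps/2}\subset E_{2\eps}.
\]
Taking homology relative to the parts over $\Theta'$ gives maps
\[
\HH_i(0)\to\Gamma_1\to\HH_i(\eps)\to\Gamma_2\to\HH_i(2\eps).
\]
The homeomorphism $\Phi$ does not depend on $t$. So Proposition \ref{prop:skeleton} identifies the map in Step 4 with $\Gamma_1\to\Gamma_2$. Under the stated hypothesis, $\Gamma_1\to\HH_i(\eps)$ is surjective and $\HH_i(\eps)\to\Gamma_2$ is injective. The image is then $\HH_i(\eps)\cong\HH_i(0)$.\qed

\section{The Highest and the Lowest Betti Numbers}\label{sec:general}
\subsection{The highest Betti numbers}
The following reduction combines Agrachev's construction with the observation, used in \cite{Basu}, that only $\ell+2$ inequalities matter at a time.

\begin{proof}[Proof of Theorem \ref{the:main}(1)]
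Put $\psi_j(X)=\ip{A_j}X-c_j$ for $1\le j\le s$, and $\psi=\max_{j\ge1}\psi_j$. Let $\psi_0$ be the constant function $\eps$. Let $\Theta\subset\R^{s+1}$ be the $(\ell+1)$-skeleton of the standard simplex with vertices $0,\dots,s$, and let $\Theta'=\Theta\cap\{\omega_0=0\}$. Listing the faces gives $(\ell+1)$-presentations of polynomial size. The function
\[
f(\omega,X)=\eps-\sum_{j=0}^s\omega_j\psi_j(X)
\]
has the form $\ip{A(\omega)}X-c(\omega)$ with $A$ and $c$ affine.

Let $a\in\{0,\eps/3,2\eps/3\}$ and $b=\eps-a$. For $X\in M$, call $j$ \emph{good} if $\psi_j(X)\ge b$. The index $0$ is always good. The fibre of $E_a\to M$ over $X$ is $\{\omega\in\Theta\mid\sum_j\omega_j\psi_j(X)\ge b\}$. Every point of it has positive weight on the good indices. Delete the other coordinates and renormalize. The segment to the resulting point stays in the same simplex and the same half-space. So the fibre deformation retracts to the $(\ell+1)$-skeleton of the simplex on the good indices. This skeleton has no reduced homology in degrees at most $\ell$.

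The same argument applies to the surjection $E_a'\to\{\psi\ge b\}$. By (T2), the five lemma, (T1) and (T3), for $i\le\ell$ and small $\eta>0$,
\[
\HH_i(a)\cong H_i(M,\{\psi\ge b\})\cong H_i(M,M\setminus S_{b-\eta})\cong H^{N-i}(S_{b-\eta};\mathcal O).
\]
Use one $\eta<\eps/3$ for all three values of $a$. The maps between the groups $\HH_i(a)$ then correspond to restriction maps. Since $\eps$ is admissible, these are isomorphisms, and all three groups equal $H^{N-i}(S;\mathcal O)$. Run Algorithm \ref{alg:family} with $\eps/3$.
\end{proof}

\subsection{The lowest Betti numbers}
\begin{lemma}\label{lem:dual}
Let $Z$ be compact and semi-algebraic, and let $\Omega\subset\R^s$ be an $s$-dimensional convex polytope. Let $f:Z\times\Omega\to\R$ be continuous, semi-algebraic, and affine in its second argument. Put
\[
E_a=\{f\le a\},\qquad E_a'=E_a\cap(Z\times\partial\Omega),\qquad Z_a=\{z\mid\max_\omega f(z,\omega)\le a\}.
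\]
Then $H_{i+s}(E_a,E_a')\cong H_i(Z_a)$, naturally in $a$.
\end{lemma}
\begin{proof}
Let $C=E_a'\cup(Z_a\times\Omega)$. A non-empty fibre of $E_a\setminus C\to Z$ is the intersection of the interior of $\Omega$ with a closed half-space whose boundary meets that interior. It is homeomorphic to $\R^{s-1}\times[0,\infty)$. Lemma \ref{lem:fibre} gives $H_*(E_a,C)=0$. By the exact sequence of a triple and excision,
\[
H_{i+s}(E_a,E_a')\cong H_{i+s}(C,E_a')\cong H_{i+s}(Z_a\times\Omega,Z_a\times\partial\Omega)\cong H_i(Z_a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}(2)]
Compute a rational box $U\supset\pi(M)$, and let $\Omega=\{\omega\in\R^s\mid\sum_j|\omega_j|\le1\}$. By quantifier elimination, compute
\[
\Theta=\{(y,\omega,t)\in U\times\Omega\times\R\mid t=\omega\cdot y-\dist(y,T)\}\subset\R^{2s+1}.
\]
Let $\Theta'$ be its part with $\omega\in\partial\Omega$. Take $A=\sum_j\omega_jA_j$ and $c=t$. Identifying $\Theta$ with $U\times\Omega$, we have
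\[
f=\omega\cdot(\pi(X)-y)+\dist(y,T).
\]
Lemma \ref{lem:dual}, with $Z=U\times M$, gives $\HH_{i+s}(a)\cong H_i(Z_a)$, where
\[
Z_a=\{(y,X)\mid\|\pi(X)-y\|_\infty+\dist(y,T)\le a\}.
\]
Move $y$ along the segment to $\pi(X)$. The first summand decreases by the distance travelled, and the second increases by at most that much. Hence $Z_a$ deformation retracts to the graph of $\pi$ over $S_a$. So $\HH_{i+s}(a)\cong H_i(S_a)$, naturally in $a\ge0$. Run Algorithm \ref{alg:family} with $m=2s+1$, with $\ell+s$ in place of $\ell$, and with $\eps/2$.
\end{proof}

\subsection{Random right hand sides}
\begin{proof}[Proof of Theorem \ref{the:random}]
For non-empty $J\subset\{1,\dots,s\}$, let $\pi_J:M\to\R^J$ consist of the corresponding components of $\pi$. A point $y$ is a critical value of $\pi_J$ exactly when
\[
\exists X\in M\ \ \exists\,\omega\ne0:\qquad\pi_J(X)=y,\qquad\Bigl[\sum_{j\in J}\omega_jA_j,X\Bigr]=0 .
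\]
The manifold $M$ is cut out of $V$ by the equations $\tr X^i=\sum_a\mu_a^i$, $1\le i\le k$. By Sard's theorem the critical values have empty interior. The singly exponential bounds for eliminating one block of quantifiers \cite[Chapter 14]{BPR} place them in a hypersurface of degree $2^{(ks)^{O(1)}}$. Taking the product over $J$, we get a non-zero polynomial $P$ on $\R^s$ of degree $\Delta\le2^{(ks)^{O(1)}}$. It vanishes at every $y$ for which some $y_J$ is a critical value of $\pi_J$.

Let $\mathbf e=(1,\dots,1)$. Suppose that $P(c+a\mathbf e)\ne0$ for all $a\in[0,\eps]$. With $\psi_j$ and $\psi$ as above, take any $X$ with $0\le\psi(X)\le\eps$. The $\psi_j$ attaining the maximum at $X$ have independent differentials there. By a partition of unity, there is a smooth vector field along which all maximal $\psi_j$ have negative derivative throughout $\{0\le\psi\le\eps\}$. Its flow retracts each $S_a$, $a\le\eps$, onto $S$. So $\eps$ is admissible.

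It remains to count the other grid points $c$. By the Schwartz--Zippel lemma, $P$ vanishes at no more than $\Delta2^{L(s-1)}$ grid points. This covers all lines in direction $\mathbf e$ on which $P$ is identically zero. At most $s2^{L(s-1)}$ lines in this direction meet the grid. On each remaining line $P$ has at most $\Delta$ zeros, and each zero excludes at most two grid points. The failure probability is therefore at most $(2s+1)\Delta2^{-L}$. Choose $\beta(k,s)\ge\log_2((2s+1)\Delta)$.
\end{proof}

\section{Hardness}\label{sec:hard}
\begin{proof}[Proof of Theorem \ref{the:hard}]
Given positive integers $v_1,\dots,v_p$ and $v\le\sum_jv_j$, it is $\#$P-hard to count the subsets with sum $v$. Indeed, counting perfect matchings \cite{Valiant} reduces to this by giving each vertex its own digit in a large base.

We first fix the cardinality of the solutions. Let $n=2p$ and $W_1=1+\sum_jv_j$, and put
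\[
d_{2j-1}=4^jW_1+v_j,\qquad d_{2j}=4^jW_1,\qquad d=v+W_1\sum_{j=1}^p4^j .
\]
A set $J\subset\{1,\dots,n\}$ with $\sum_{j\in J}d_j=d$ contains exactly one member of each pair $\{2j-1,2j\}$. Such sets correspond bijectively to the original solutions, and all have size $n/2$.

Next let $W_2=1+\sum_jd_j$, and put
\[
w_{2j-1}=4^jW_2,\qquad w_{2j}=4^jW_2+d_j,\qquad w=d+W_2\sum_{j=1}^n4^j .
\]
Then $w_1<\dots<w_{2n}$. A set $I\subset\{1,\dots,2n\}$ of weight $w$ again contains exactly one member of each pair. The map $I\mapsto J=\{j\mid2j\in I\}$ is a bijection onto the sets $J$ above.

Let $M$ be the manifold of orthogonal projections of rank $n$ in $\C^{2n}$, so that $N=2n^2$. Let $h(X)=\ip AX$ with $A=\diag(w_1,\dots,w_{2n})$. The critical points of $h$ are the projections onto coordinate subspaces $\C^I$, $|I|=n$, and the critical value is the weight of $I$. By \eqref{eq:hess} they are non-degenerate, of index
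\[
2\,\#\{(a,b)\mid a\in I,\ b\notin I,\ b<a\}.
\]
All indices are even. So the $i$-th Betti number of a sublevel set is the number of critical points of index $i$ that it contains. If $I$ has weight $w$, its index is
\[
2\Bigl(\binom n2+|J|\Bigr)=n^2=N/2 .
\]
The number of solutions is therefore
\[
b_{N/2}(\{h\le w+\tfrac12\})-b_{N/2}(\{h\le w-\tfrac12\}).
\]
All critical values are integers, so $\eps=1/4$ is admissible for both sets.
\end{proof}

Finally we explain the presence of $\eps$ in Theorem \ref{the:main}. Comparing the length of a polygonal path with integer vertices to an integer is a long-standing problem \cite{GGJ}, for which we know of no polynomial time algorithm.

\begin{proposition}\label{prop:sqrt}
Deciding whether $\sum_{j=1}^n\sqrt{p_j^2+q_j^2}\ge t$, for integers $p_j,q_j,t$, reduces in polynomial time to computing $b_0(S)$ for one inequality on a real Grassmannian. Deciding the reverse inequality reduces to computing $H^N(S;\mathcal O)$.
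\end{proposition}
\begin{proof}
Let $\mu$ consist of $n$ entries $1$ and $n$ entries $-1$. Let $A$ be block diagonal with blocks $\left(\begin{smallmatrix}p_j&q_j\\q_j&-p_j\end{smallmatrix}\right)$, and let $\lambda$ be the given sum. The range of $\ip AX$ on $M$ is $[-2\lambda,2\lambda]$. So $\{\ip AX\le-2t\}$ is non-empty exactly when $\lambda\ge t$. The set $S=\{\ip AX\le2t\}$ equals $M$ exactly when $\lambda\le t$. Since $M$ is connected, (T3) shows that this is equivalent to $H^N(S;\mathcal O)\ne0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Agr} A.~A. Agrachev, \emph{Topology of quadratic maps and Hessians of smooth maps}, J. Soviet Math. 49 (1990).
\bibitem{AL} A.~Agrachev and A.~Lerario, \emph{Systems of quadratic inequalities}, Proc. London Math. Soc. 105 (2012); arXiv:1012.5731.
\bibitem{AB} D.~M. Austin and P.~J. Braam, \emph{Morse--Bott theory and equivariant cohomology}, The Floer Memorial Volume, Birkh\"auser, 1995.
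\bibitem{Bar} A.~I. Barvinok, \emph{Feasibility testing for systems of real quadratic equations}, Discrete Comput. Geom. 10 (1993).
\bibitem{Basu} S.~Basu, \emph{Computing the top Betti numbers of semi-algebraic sets defined by quadratic inequalities in polynomial time}, Found. Comput. Math. 8 (2008); arXiv:math/0603262.
\bibitem{Survey} S.~Basu, \emph{Algorithmic semi-algebraic geometry and topology: recent progress and open problems}, arXiv:0708.2854.
\bibitem{BK} S.~Basu and N.~Karisani, \emph{Efficient simplicial replacement of semi-algebraic sets}, arXiv:2009.13365.
\bibitem{BPaR} S.~Basu, D.~V. Pasechnik and M.-F. Roy, \emph{Computing the Betti numbers of semi-algebraic sets defined by partly quadratic systems of polynomials}, arXiv:0806.3911.
\bibitem{BPR} S.~Basu, R.~Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{BRS} R.~Beigel, N.~Reingold and D.~Spielman, \emph{PP is closed under intersection}, J. Comput. System Sci. 50 (1995).
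\bibitem{Bie} D.~Bienstock, \emph{A note on polynomial solvability of the CDT problem}, SIAM J. Optim. 26 (2016).
\bibitem{BS} R.~Bott and H.~Samelson, \emph{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. 80 (1958).
\bibitem{Bredon} G.~E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.
\bibitem{Brockett} R.~W. Brockett, \emph{Dynamical systems that sort lists, diagonalize matrices, and solve linear programming problems}, Linear Algebra Appl. 146 (1991).
\bibitem{BCL} P.~B\"urgisser, F.~Cucker and P.~Lairez, \emph{Computing the homology of basic semialgebraic sets in weak exponential time}, arXiv:1706.07473.
\bibitem{DKV} J.~J. Duistermaat, J.~A.~C. Kolk and V.~S. Varadarajan, \emph{Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups}, Compositio Math. 49 (1983).
\bibitem{Fan} K.~Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear transformations I}, Proc. Nat. Acad. Sci. USA 35 (1949).
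\bibitem{GGJ} M.~R. Garey, R.~L. Graham and D.~S. Johnson, \emph{Some NP-complete geometric problems}, Proc. 8th ACM STOC, 1976.
\bibitem{GP} D.~Grigoriev and D.~V. Pasechnik, \emph{Polynomial-time computing over quadratic maps I: sampling in real algebraic sets}, Comput. Complexity 14 (2005).
\bibitem{KB} R.~Kannan and A.~Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. 8 (1979).
\bibitem{LLT} Z.~Lai, L.-H. Lim and T.~Tang, \emph{Stiefel optimization is NP-hard}, arXiv:2507.02839.
\bibitem{Newman} D.~J. Newman, \emph{Rational approximation to $|x|$}, Michigan Math. J. 11 (1964).
\bibitem{RSW} A.~Ramachandran, K.~Shu and A.~L. Wang, \emph{Hidden convexity, optimization, and algorithms on rotation matrices}, arXiv:2304.08596.
\bibitem{TSSMV} U.~Tantipongpipat, S.~Samadi, M.~Singh, J.~Morgenstern and S.~Vempala, \emph{Multi-criteria dimensionality reduction with applications to fairness}, arXiv:1902.11281.
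\bibitem{Valiant} L.~G. Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. 8 (1979).
\end{thebibliography}
\end{document}
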